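# On the functoriality of the $p$-adic de Rham cohomology of a smooth scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arabia and Mebkhout define the $p$-adic de Rham cohomology of a smooth scheme in characteristic $p$ by Ext groups of special modules. They prove that it is a homotopy invariant functor extending that of Monsky and Washnitzer. We give a short proof of this theorem. One resolution of Godement type, defined on all lifts of all smooth schemes at once, computes these Ext groups by a strictly functorial complex. Its acyclicity comes from a single Koszul computation, which we prove in full. Separatedness is not needed. We also recover the pullback with coefficients and the factorization of the Zeta function.

**Contents.** 1. Introduction. 2. Notations, conventions and reminders. 3. The transfer module and the special modules. 4. The Koszul complex of the transfer module. 5. The functoriality of the cohomology. 6. The Poincaré lemma.

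## 1. Introduction

**1.1.** Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with residue field $k$ and fraction field $K$. Monsky and Washnitzer [M-W] attach to a smooth affine $k$-scheme the de Rham complex of a weakly complete lift. Outside the affine case, neither schemes nor morphisms need lift. Arabia and Mebkhout [A-M] therefore introduce a category $\mathrm{Sp}(X)$ of *special modules*, built from all local lifts of $X$, and set
$$DR(X/K):=\mathbf R\mathrm{Hom}_{\mathrm{Sp}(X)}(\mathcal O,\mathcal O).$$
We prove their main theorem ([A-M], Introduction, §§13.3 and 15) in the following stronger form.

**Theorem (5.3.1, 6.1).** *There is a contravariant functor $C^\bullet$ from all smooth $k$-schemes to complexes of $K$-vector spaces in degrees $\ge0$, with canonical isomorphisms $C^\bullet(X)\simeq DR(X/K)$ in $\mathrm D^+(K)$. The resulting functor to $\mathrm D^+(K)$ extends that of Monsky and Washnitzer, and it sends each projection $\mathbf A^n_k\times X\to X$ to an isomorphism.*

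We also prove that the category of $\mathcal D^\dagger$-modules is independent of the lift (3.2.2), construct the pullback with coefficients (5.4.1), and deduce the factorization of the Zeta function (5.5.1).

**1.2.** The proof in [A-M] factors a morphism into a closed immersion and a projection. The immersion is treated through direct images, local cohomology, purity and duality, and compatibility with composition is checked afterwards. This rests on the total symbol and noetherianity theorems of [M-N] and [Me₂].

Other extensions of Monsky–Washnitzer cohomology use rigid geometry [B₁], [Be], other sites [LS], [Z], de Rham–Witt complexes [D-L-Z], motives [Ve] or analytic stacks [Q]. The most direct one known to us, [C-C-M-T], gives a functorial complex for affine schemes as a homotopy limit of bornologically completed de Rham complexes. Several of these works also cover singular schemes. They start from other definitions, so a comparison with special modules would still be needed to deduce the theorem.

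**1.3.** Our proof has two steps.

1. For *every* morphism, the derivations of the target form a regular sequence on the stalks of the transfer module (§4).
2. By linear duality, a module coinduced from these stalks has an exact de Rham complex in positive degrees. Coinducing from all germs of morphisms at once gives a functorial acyclic resolution of $\mathcal O$. Its horizontal sections form $C^\bullet$ (§5).

No morphism is factored, and no result of [A-M], [M-N] or [Me₂] is assumed. Beyond general sheaf theory and commutative algebra, the theorem uses only the foundations recalled in §2.

**1.4.** Section 3 follows ideas of [A-M], notably that automorphisms of a lift are differential operators. Transfer modules for morphisms that do not lift appear in [B₂]. For the identity morphism, 4.2.1 is the total symbol theorem of [M-N] and 4.3.1 is the Spencer resolution of [Me₂]. Our Baire argument is an elementary form of their closed graph argument, and an Artin–Rees estimate replaces their continuous division theorem.

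The resolution of §5 adapts Godement's [Go]. It plays the role of Grothendieck's linearization [Gr], and obtaining functoriality from a big site is a familiar device. What we add is the combination described in 1.3. The further results of [A-M], on direct images, duality, the Gysin sequence and integral cohomology, are not treated here.

## 2. Notations, conventions and reminders

Let $\pi$ be a uniformizer of $V$ and $v$ its valuation.

Let $B_0$ be a flat $V$-algebra with a chosen finite set of generators, and let $F_d$ be the $V$-span of the monomials of degree $\le d$ in them. The *weak completion* $B=B_0^\dagger$ consists of the sums $\sum_{j\ge0}\pi^jq_j$ in the $\pi$-adic completion $\widehat B$ such that $q_j\in F_{c(j+1)}$ for some constant $c$. The rings $B_0$, $B$ and $\widehat B$ have no $\pi$-torsion and have the same quotients modulo $\pi^s$.

A *lift* $\mathcal X$ of a smooth $k$-scheme $X$ is a flat weak formal ($\dagger$-adic) $V$-scheme with reduction $X$. Write $\mathcal O_{\mathcal X/K}=\mathcal O_{\mathcal X}\otimes_VK$. We use three classical facts.

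- **(R1)** [Mr]. A weakly complete, weakly finitely generated algebra $A$ defines functorially a weak formal scheme on $\operatorname{Spec}A/\pi A$, with sections $A[1/g]^\dagger$ on principal opens. The sheaf attached to a finite $A$-module $N$ has global sections $N$ and no higher cohomology.
- **(R2)** ([P], Theorem 2.4.4; [A]). Every smooth $k$-algebra has a flat lift of this kind. Every homomorphism of smooth $k$-algebras lifts to given flat lifts. Every lift of an isomorphism is an isomorphism.
- **(R3)** ([M-W], §4). The separated differential forms on a lift are locally free of finite rank. They form a de Rham complex, functorial in the lift. Its tensor product with $K$ is written $\Omega^\bullet_{\mathcal X/K}$.

Thus morphisms lift locally, and two lifts of the same scheme are locally isomorphic.

A *chart* is the lift defined by $A=A_0^\dagger$, where $A_0$ is étale over $V[x_1,\dots,x_n]$. Every lift is locally a chart: lift a standard smooth presentation and apply (R2). Principal opens of charts are charts. On a chart the $dx_i$ form a basis of the differentials, with dual derivations $\partial_i$. The operators $\Delta^\alpha=\partial^\alpha/\alpha!$ preserve $A_0$ ([EGA], 16.11.2), and hence act on $\widehat A$.

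## 3. The transfer module and the special modules

### 3.1. The transfer module

Let $f:Y\to X$ be a morphism of smooth $k$-schemes with lifts $\mathcal Y$ and $\mathcal X$. We do not assume that $f$ lifts. Put
$$\mathcal R=\mathcal O_{\mathcal Y}\otimes_Vf^{-1}\mathcal O_{\mathcal X},\qquad \mathcal J=\ker(\mathcal R\to\mathcal O_Y).$$
A $V$-linear map $P:f^{-1}\mathcal O_{\mathcal X}\to\mathcal O_{\mathcal Y}$ has a linearization $\widetilde P:\mathcal R\to\mathcal O_{\mathcal Y}$, given by $b\otimes a\mapsto bP(a)$.

**Definition 3.1.1.** Let $\mathcal D^\dagger_{\mathcal Y\to\mathcal X/V}$ be the sheaf of those $P$ for which, locally, there is an integer $c$ with
$$\widetilde P(\mathcal J^{cs})\subset\pi^s\mathcal O_{\mathcal Y}\quad\text{for all }s\ge1.$$
Put $\mathcal D_{\mathcal Y\to\mathcal X}=\mathcal D^\dagger_{\mathcal Y\to\mathcal X/V}\otimes_VK$, and call its sections *operators along $f$*. When $f=\mathrm{id}$ and $\mathcal Y=\mathcal X$, write $\mathcal D_{\mathcal X}$.

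**Lemma 3.1.2.** *If $\varphi$ lifts $f$, this condition says that, locally and for some $c$, each reduction $P\bmod\pi^s$ is a differential operator of order $<cs$ relative to $\varphi$. In particular $\varphi^*$ is an operator along $f$. A composite of operators is an operator.*

*Proof.* Let $\mathcal I\subset\mathcal R$ be generated by the elements $1\otimes a-\varphi^*a\otimes1$. Having order $<N$ modulo $\pi^s$ means $\widetilde P(\mathcal I^N)\subset\pi^s\mathcal O_{\mathcal Y}$. Since $\mathcal J=\mathcal I+\pi\mathcal R$, we have
$$\mathcal I^{cs}\subset\mathcal J^{cs},\qquad \mathcal J^{(c+1)s}\subset\mathcal I^{cs}+\pi^s\mathcal R.$$
This proves the equivalence, and $\varphi^*$ has order $0$.

For a composite, choose local lifts of both morphisms and write $[P,a]=Pa-\varphi^*(a)P$. The identity $[QP,a]=Q[P,a]+[Q,\varphi^*a]P$ shows that orders are subadditive. ∎

By the lemma, these sheaves are the ones defined in [A-M].

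### 3.2. The category of special modules

The site $X^\dagger_{\inf}$ has as objects the lifts $\mathcal U$ of open subsets of $X$, and as morphisms the lifts of inclusions. By (R2), each morphism is an isomorphism followed by an open immersion. The definition of [A-M], over $K$, therefore reads as follows.

**Definition 3.2.1.** A *special module* is a contravariant functor $M$ on $X^\dagger_{\inf}$ whose restriction to the opens of each $\mathcal U$ is a sheaf $M_{\mathcal U}$ of left $\mathcal D_{\mathcal U}$-modules, subject to two conditions.

1. For every morphism $\theta$, we have $M(\theta)(Pm)=(\theta^*P\theta^{*-1})\,M(\theta)m$.
2. For every automorphism $g$, the map $M(g)$ is the action of the operator $g^*$.

Special modules form an abelian category $\mathrm{Sp}(X)$, with kernels and cokernels formed on each lift. The sheaves $\mathcal O_{\mathcal U/K}$ define an object $\mathcal O$.

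**Proposition 3.2.2** (cf. [A-M], §6.2). *If $\mathcal X$ lifts $X$, then $M\mapsto M_{\mathcal X}$ is an equivalence from $\mathrm{Sp}(X)$ to left $\mathcal D_{\mathcal X}$-modules, with a canonical quasi-inverse.*

*Proof.* For a $\mathcal D_{\mathcal X}$-module $N$, put $N_{\mathcal U}=\mathcal D_{\mathcal U\to\mathcal X}\otimes_{\mathcal D_{\mathcal X}|U}N|U$. Let operators and morphisms act by composition on the first factor. This is a special module with value $N$ on $\mathcal X$.

Conversely, let $M$ be special and let $\theta:\mathcal U\to\mathcal X$ be a local isomorphism lifting the identity. By 3.1.2, $\theta^*$ is a basis of the right module $\mathcal D_{\mathcal U\to\mathcal X}$. Hence $\theta^*\otimes m\mapsto M(\theta)m$ is a local isomorphism $(M_{\mathcal X})_{\mathcal U}\to M_{\mathcal U}$. It is linear by condition 1. By condition 2, it does not change when $\theta^*$ is replaced by $\theta^*g^*$. These isomorphisms therefore glue and commute with the morphisms of the site. ∎

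The proofs of 3.1.2 and 3.2.2 do not require $\pi$ to be inverted. They apply unchanged to any noetherian ring and ideal in place of $V$ and $(\pi)$, since (R2) holds in that generality [A].

### 3.3. Horizontal sections

Let $M^\nabla$ be the Zariski sheaf $U\mapsto\mathrm{Hom}_{\mathrm{Sp}(U)}(\mathcal O,M|U)$. Write $R^b\nabla$ for the derived functors of $M\mapsto M^\nabla$.

**Lemma 3.3.1.** *The category $\mathrm{Sp}(X)$ has enough injectives. On an open $U$ with lift $\mathcal U$, we have $R^b\nabla M=\mathcal Ext^b_{\mathcal D_{\mathcal U}}(\mathcal O_{\mathcal U/K},M_{\mathcal U})$. There is a spectral sequence*
$$H^a(X,R^b\nabla M)\Longrightarrow\mathrm{Ext}^{a+b}_{\mathrm{Sp}(X)}(\mathcal O,M).$$

*Proof.* Restriction along an open immersion $j$ is exact. It has an exact left adjoint $j_!$ and a right adjoint $j_*$, both formed on each lift. Hence restriction and $j_*$ preserve injectives.

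Cover $X$ by liftable opens $U$ and use 3.2.2 to embed each $M|U$ in an injective $J_U$. Then $M$ embeds in the injective $\prod j_*J_U$. The local formula now follows from 3.2.2.

If $J$ is injective, the monomorphisms $j_!\mathcal O\to\mathcal O$ show that $J^\nabla$ is flasque. This gives the spectral sequence of the composite functor $\Gamma(X,-)\circ\nabla$. ∎

## 4. The Koszul complex of the transfer module

### 4.1. Two estimates

Let $B=B_0^\dagger$ be as in §2. For $b\in\widehat B$ and $s\ge1$, put
$$\deg_sb=\min\{d\ge0: b\in F_d+\pi^s\widehat B\}.$$
The degree of a sum is at most the maximum of the degrees. The degree of a product is at most their sum.

**Lemma 4.1.1.**

(a) *There is an $e$ such that $F_d\cap\pi^jB_0\subset\pi^jF_{d+ej}$ for all $d$ and $j$. Consequently $\deg_sb\le\deg_{s+j}(\pi^jb)+ej$.*

(b) *An element $b\in\widehat B$ lies in $B$ if and only if $\deg_sb=O(s)$.*

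*Proof.* (a) The ring $\bigoplus F_dz^d$ is finitely generated over $V$, hence noetherian. Its ideal $\bigoplus(F_d\cap\pi B_0)z^d$ has finitely many generators $\pi g_iz^{d_i}$. Choose $e$ with all $g_i\in F_e$. This gives the case $j=1$. Iteration and the consequence follow because there is no $\pi$-torsion.

(b) Necessity is clear. Suppose $\deg_sb\le cs$. Choose $q_s\in F_{cs}$ congruent to $b$ modulo $\pi^s$, with $q_0=0$. By (a), $q_{s+1}-q_s\in\pi^sF_{(c+e)(s+1)}$. Summing over $s$ gives $b\in B$. ∎

**Lemma 4.1.2.** *Let $A=A_0^\dagger$ and $B=B_0^\dagger$ be as in §2. For every $V$-linear map $P:A\to B$ there is a constant $C$ such that*
$$\deg_sP(a)\le C(s+\deg_sa)\quad\text{for all }a\in A,\ s\ge1.$$

*Proof.* The module $\Lambda=\prod_{d\ge0}F_d(A_0)$ is $\pi$-adically complete, being a product of finite $V$-modules. Define $\sigma:\Lambda\to A$ by $(a_d)\mapsto\sum\pi^da_d$. For integers $c\ge1$, put
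$$\Lambda_c=\{\lambda:\deg_sP(\sigma\lambda)\le cs\text{ for all }s\ge1\}.$$
These submodules are closed, because the condition at $s$ depends only on $\lambda$ modulo $\pi^s$. They cover $\Lambda$ by 4.1.1(b). By Baire's theorem, $\pi^m\Lambda\subset\Lambda_c$ for some $m$ and $c$.

For $a\in F_d(A_0)$, part (a) of 4.1.1 now gives
$$\deg_sP(a)\le\deg_{s+m+d}\bigl(\pi^{m+d}P(a)\bigr)+e(m+d)\le(c+e)(s+m+d).$$
The left side depends only on $a$ modulo $\pi^s$, so the lemma follows. ∎

### 4.2. The total symbol

Let $B[\xi]^\dagger$ be the weak completion of $B_0[\xi_1,\dots,\xi_n]$. By 4.1.1(b), it consists of the series $\sum b_\alpha\xi^\alpha$ over $B$ such that, for some $c$ and all $s\ge1$,
$$\text{(i)}\ \ b_\alpha\in\pi^sB\ \text{ for }|\alpha|\ge cs,\qquad\text{(ii)}\ \ \deg_sb_\alpha\le cs\ \text{ for all }\alpha.$$

**Proposition 4.2.1.** *Let $\varphi:\mathcal Y\to\mathcal X$ be a morphism of charts, let $x_1,\dots,x_n$ be the coordinates of $\mathcal X$, and let $y\in Y$. The rule $\sum b_\alpha\xi^\alpha\mapsto\sum b_\alpha\varphi^*\Delta^\alpha$ defines a bijection*
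$$\varinjlim B[\xi]^\dagger\longrightarrow(\mathcal D^\dagger_{\mathcal Y\to\mathcal X/V})_y,$$
*where $B$ runs over the algebras of the principal neighbourhoods of $y$.*

*Proof.* Let $A=A_0^\dagger$ be the algebra of $\mathcal X$.

*The map is defined.* Leibniz's rule gives $\partial_iF_d\subset F_{d+C_0}$ in $A_0$, for some $C_0$. Since $\alpha!\Delta^\alpha=\partial^\alpha$ and $v(\alpha!)\le v(p)|\alpha|$, part (a) of 4.1.1 gives a constant $C_1$ with
$$\deg_s\Delta^\alpha a\le\deg_sa+C_1|\alpha|.$$
In particular $\Delta^\alpha$ preserves $A$.

Fix $a\in A$. By (i), the series $\sum b_\alpha\varphi^*\Delta^\alpha a$ converges in $\widehat B$, and only the terms with $|\alpha|<cs$ survive modulo $\pi^s$. By (ii) and 4.1.2, applied to $\varphi^*$, each of these terms has $\deg_s$ at most
$$cs+C(s+\deg_sa+C_1cs)=O(s).$$
The sum therefore lies in $B$. The same argument applies to smaller principal opens of the source and target, so we obtain a morphism of sheaves $P$. It has order $<cs$ modulo $\pi^s$.

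*It is injective.* Put $\eta_i=1\otimes x_i-\varphi^*x_i\otimes1\in\mathcal R$. Then $b_\alpha=\widetilde P(\eta^\alpha)$.

*It is surjective.* Let $P$ have order $<cs$ modulo $\pi^s$, for all $s$, on a principal neighbourhood with algebra $B$. Define
$$b_\alpha=\widetilde P(\eta^\alpha)=\sum_{\beta\le\alpha}\binom\alpha\beta\varphi^*\bigl((-x)^{\alpha-\beta}\bigr)P(x^\beta).$$
The bound on the order gives (i). Lemma 4.1.2, applied to $\varphi^*$ and $P$, gives $\deg_sb_\alpha=O(s+|\alpha|)$. Together with (i), this gives (ii) for a larger constant.

Finally, Taylor's formula on $\operatorname{Spec}A_0/\pi^s$ ([EGA], 16.11) gives, for each local section $a$,
$$1\otimes a\equiv\sum_{|\alpha|<cs}\varphi^*(\Delta^\alpha a)\,\eta^\alpha\pmod{\mathcal I^{cs}+\pi^s\mathcal R}.$$
Applying $\widetilde P$ shows that $P$ and $\sum b_\alpha\varphi^*\Delta^\alpha$ agree modulo every $\pi^s$. They are therefore equal. ∎

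### 4.3. The Koszul complex

**Proposition 4.3.1.** *In the situation of 4.2.1, let $E=(\mathcal D_{\mathcal Y\to\mathcal X})_y$. The Koszul complex of the commuting maps $P\mapsto P\partial_i$ on $E$, augmented by $P\mapsto P(1)$, is a resolution of $\mathcal O_{\mathcal Y/K,y}$. In particular, every $P\in E$ can be written*
$$P=P(1)\varphi^*+\sum_iQ_i\partial_i,\qquad Q_i\in E.\tag{$*$}$$

*Proof.* Put $H=B[\xi]^\dagger\otimes K$. Let $\mu_i$ multiply the coefficient of $\xi^\alpha$ by $\alpha_i+1$.

We claim that $\mu_i$ is bijective on $H$. It clearly preserves $H$ and is injective. Let $h=\sum\pi^jq_j$ with $q_j\in F_{c(j+1)}(B_0[\xi])$. The integers $\alpha_i+1$ that occur in $q_j$ have valuation $O(\log(j+2))$. This is at most $m+j/2$ for a fixed $m$. Thus
$$\pi^m\mu_i^{-1}(\pi^jq_j)\in\pi^{\lfloor j/2\rfloor}F_{c(j+1)},$$
and so $\mu_i^{-1}h\in H$.

Since $\Delta^\alpha\partial_i=(\alpha_i+1)\Delta^{\alpha+1_i}$, right multiplication by $\partial_i$ acts on symbols as $\xi_i\mu_i$. By the claim, its image is $\xi_iH$. The quotient of $H$ by the first $i-1$ images is therefore $B[\xi_i,\dots,\xi_n]^\dagger\otimes K$, on which $\xi_i\mu_i$ is injective.

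So $\partial_1,\dots,\partial_n$ is a regular sequence on $H$. The last quotient is $B\otimes K$, through $b_0=P(1)$. The Koszul complex of a regular sequence resolves the quotient, and we pass to the limit by 4.2.1. ∎

A $\mathcal D_{\mathcal X}$-module $N$ has an integrable connection, given on a chart by $m\mapsto\sum dx_i\otimes\partial_im$. On a chart, its de Rham complex $\Omega^\bullet_{\mathcal X/K}\otimes N$ is the Koszul cochain complex of the $\partial_i$.

**Corollary 4.3.2.** *If $\mathcal X$ is a chart and $M\in\mathrm{Sp}(X)$, then $R^b\nabla M=\mathcal H^b(\Omega^\bullet_{\mathcal X/K}\otimes M_{\mathcal X})$.*

*Proof.* For $\varphi=\mathrm{id}$, Proposition 4.3.1 resolves $\mathcal O_{\mathcal X/K}$ by finite free left $\mathcal D_{\mathcal X}$-modules. Use this resolution to compute the $\mathcal Ext$ sheaves of 3.3.1. ∎

## 5. The functoriality of the cohomology

### 5.1. Systems

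Let $\mathbf L$ be the category whose objects are the lifts of all smooth $k$-schemes. A morphism $\mathcal Y\to\mathcal X$ is a pair $(f,P)$, where $f:Y\to X$ is a $k$-morphism and $P$ is a global operator along $f$. This is a category by 3.1.2. An ordinary morphism $\varphi$ lifting $f$ gives the pair $(f,\varphi^*)$.

**Definition 5.1.1.** A *system* is a contravariant functor $M$ from $\mathbf L$ to $K$-vector spaces such that:

1. the map $m\mapsto Pm$ attached to $(f,P)$ depends $K$-linearly on $P$;
2. for each $\mathcal X$, the presheaf $M_{\mathcal X}:U\mapsto M(\mathcal X|U)$ is a sheaf.

The structure sheaves $\mathcal O_{\mathcal X/K}$ form a system $\mathcal O$. Operators restrict to open subsets, so $(f,P)$ acts as a morphism of sheaves $f^{-1}M_{\mathcal X}\to M_{\mathcal Y}$, and germs of operators act on stalks. In particular, kernels, cokernels and direct sums of systems can be formed sheafwise.

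A system restricts on $X^\dagger_{\inf}$ to a special module $M|X$: both conditions of 3.2.1 follow from functoriality on $\mathbf L$. Put $M^\nabla(X)=\mathrm{Hom}_{\mathrm{Sp}(X)}(\mathcal O,M|X)$.

**Lemma 5.1.2.** *For a system $M$, the assignment $X\mapsto M^\nabla(X)$ is a contravariant functor on smooth $k$-schemes, natural in $M$. Wherever $f$ has a lift $\varphi$, the map $f^*$ is induced by $\varphi^*$.*

*Proof.* By 4.3.2 in degree $0$, an element of $M^\nabla(X)$ is a compatible family of horizontal sections $m_{\mathcal U}\in M(\mathcal U)$, indexed by $X^\dagger_{\inf}$.

Let $f:Y\to X$ be a morphism and $\mathcal W\in Y^\dagger_{\inf}$. Locally on $W$, choose a lift $\varphi:\mathcal W\to\mathcal U$ of $f$. By $(*)$, every operator $P$ along $f$ satisfies
$$Pm_{\mathcal U}=P(1)\,\varphi^*m_{\mathcal U}.$$
Taking $P=\partial\varphi^*$, for a coordinate derivation $\partial$ of $\mathcal W$, shows that $\varphi^*m_{\mathcal U}$ is horizontal. Taking $P=\psi^*$, for another lift $\psi$ of $f$, shows that it is independent of $\varphi$. It is independent of $\mathcal U$ because lifts are locally isomorphic and the family is compatible.

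These sections glue to a section $(f^*m)_{\mathcal W}$. A composite of lifts is a lift of the composite. Hence these sections form a compatible family, and $(fg)^*=g^*f^*$. ∎

### 5.2. The coinduced system

Fix a set $\Sigma$ of pointed lifts $(\mathcal Z,z)$ that represents every isomorphism class of germs.

A *test* of a lift $\mathcal X$ is a triple $t=(\mathcal Z,z,h)$, where $(\mathcal Z,z)\in\Sigma$ and $h$ is a germ at $z$ of a $k$-morphism $Z\to X$. Let $E_t(\mathcal X)$ be the stalk at $z$ of $\mathcal D_{\mathcal Z\to\mathcal X}$, taken along $h$. For a system $M$, let $M_t$ be the stalk of $M_{\mathcal Z}$ at $z$. Define
$$TM(\mathcal X)=\prod_t\mathrm{Hom}_K\bigl(E_t(\mathcal X),M_t\bigr).$$

Let $(f,P):\mathcal Y\to\mathcal X$ be a morphism of $\mathbf L$. A test $t=(\mathcal Z,z,h)$ of $\mathcal Y$ gives a test $ft=(\mathcal Z,z,fh)$ of $\mathcal X$, with $M_{ft}=M_t$. For $u\in TM(\mathcal X)$, set
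$$(Pu)_t(Q)=u_{ft}(QP),\qquad Q\in E_t(\mathcal Y).$$

**Proposition 5.2.1.**

(a) *$TM$ is a system of flasque sheaves, and $M$ embeds naturally in $TM$.*

(b) *On every smooth $X$, the sheaf $(TM|X)^\nabla$ is flasque. On every lift $\mathcal X$, it is resolved by $\Omega^\bullet_{\mathcal X/K}\otimes(TM)_{\mathcal X}$.*

(c) *For $i>0$, we have $R^i\nabla(TM|X)=0$ and $\mathrm{Ext}^i_{\mathrm{Sp}(X)}(\mathcal O,TM|X)=0$.*

*Proof.* (a) The action is linear in $P$, and it is functorial because composition is associative. The tests of $\mathcal X|U$ are the tests of $\mathcal X$ with $h(z)\in U$, and restriction is the projection onto those factors. So $(TM)_{\mathcal X}$ is a flasque sheaf.

The map $m\mapsto(Q\mapsto Qm)_t$ is a morphism of systems $M\to TM$. For $x\in X$, choose an isomorphism of germs $\theta:(\mathcal Z,z)\to(\mathcal X,x)$ with source in $\Sigma$. Evaluation at $Q=\theta^*$ recovers the germ of $m$ at $x$. The map is therefore injective.

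(b) Both assertions are local, so let $\mathcal X$ be a chart. The action of $\partial_i$ on $TM$ is the transpose of right multiplication by $\partial_i$ on the spaces $E_t(\mathcal X)$. Over any open $U$, the sections of the de Rham complex thus form the complex
$$\prod_{t:\,h(z)\in U}\mathrm{Hom}_K\bigl(\mathrm{Kos}_\bullet(\partial_1,\dots,\partial_n;E_t(\mathcal X)),\,M_t\bigr).$$
Each $h$ lifts near $z$, so 4.3.1 applies to every factor. Products and $\mathrm{Hom}_K(-,M_t)$ are exact on vector spaces. The complex therefore has cohomology only in degree $0$, equal to
$$\prod_{t:\,h(z)\in U}\mathrm{Hom}_K(\mathcal O_{\mathcal Z/K,z},M_t).$$
As $U$ varies, this is a flasque sheaf.

(c) This follows from (b), 4.3.2 and the spectral sequence of 3.3.1. ∎

### 5.3. The functoriality theorem

For a system $M$, put $M^0=M$, $I^j(M)=TM^j$ and $M^{j+1}=TM^j/M^j$. This gives a resolution $M\to I^\bullet(M)$ by systems, which is an additive functor of $M$. Write $I^\bullet=I^\bullet(\mathcal O)$ and define
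$$C^\bullet(X)=(I^\bullet)^\nabla(X).$$
Its restriction $C^\bullet_X$ to the open subsets of $X$ is a complex of flasque sheaves.

**Theorem 5.3.1.** *The complex $C^\bullet(X)$ is a contravariant functor of the smooth $k$-scheme $X$, and it represents $DR(X/K)$. For every lift $\mathcal X$ there is an isomorphism*
$$C^\bullet(X)\simeq\mathbf R\Gamma(X,\Omega^\bullet_{\mathcal X/K})$$
*in $\mathrm D^+(K)$, compatible with all morphisms of lifts. In particular, $C^\bullet$ extends the Monsky–Washnitzer functor.*

*Proof.* Functoriality is 5.1.2. By 5.2.1(c), $I^\bullet|X$ is a resolution of $\mathcal O$ by objects acyclic for $\mathrm{Hom}_{\mathrm{Sp}(X)}(\mathcal O,-)$. Hence $C^\bullet(X)\simeq DR(X/K)$ canonically.

On a lift $\mathcal X$, consider
$$\Omega^\bullet_{\mathcal X/K}\longrightarrow\mathrm{Tot}\bigl(\Omega^\bullet_{\mathcal X/K}\otimes I^\bullet_{\mathcal X}\bigr)\longleftarrow C^\bullet_X.\tag{$**$}$$
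The first map is a quasi-isomorphism because the sheaves of forms are locally free. The second is one by 5.2.1(b). Applying $\mathbf R\Gamma$ gives the stated isomorphism.

Let $\varphi:\mathcal Y\to\mathcal X$ lift $f$. It acts on the middle complex by $\omega\otimes m\mapsto\varphi^*\omega\otimes\varphi^*m$. This action commutes with the differential of $I^\bullet$, which is a morphism of systems. It commutes with the connection by the chain rule, which in local coordinates is the identity of operators
$$\partial_{y_j}\varphi^*=\sum_i\partial_{y_j}(\varphi^*x_i)\,\varphi^*\partial_{x_i}.$$
The action restricts to the pullback of forms on the left of $(**)$, and to $f^*$ on the right by 5.1.2. So $(**)$ is natural in $\mathcal X$.

For the lift defined by an algebra $A$, (R1) identifies $\mathbf R\Gamma(X,\Omega^\bullet_{\mathcal X/K})$ with $\Omega^\bullet_A\otimes K$. These complexes, with the maps $\varphi^*$, define the Monsky–Washnitzer functor. ∎

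### 5.4. The pullback with coefficients

Let $N\in\mathrm{Sp}(X)$, and let $\mathcal Z$ lift a smooth $k$-scheme equipped with a morphism $a:Z\to X$. For $\mathcal U\in X^\dagger_{\inf}$, consider on $a^{-1}U$ the sheaf
$$\mathcal D_{\mathcal Z\to\mathcal U}\otimes_{a^{-1}\mathcal D_{\mathcal U}}a^{-1}N_{\mathcal U}.$$
A local isomorphism $\theta:\mathcal U'\to\mathcal U$ identifies two such sheaves by $P\otimes m\mapsto P\theta^{*-1}\otimes N(\theta)m$. Since $N$ is special, this identification is independent of $\theta$. The sheaves therefore glue to a sheaf $\widetilde N_{\mathcal Z}$, on which operators act by composition.

For $f:Y\to X$, the sheaves $\widetilde N_{\mathcal W}$ with $\mathcal W\in Y^\dagger_{\inf}$ form the inverse image $f^*N\in\mathrm{Sp}(Y)$ of [A-M], §10. By 3.2.2, every special module is a quotient of a sum of flat modules $j_!\mathcal D_{\mathcal U}$. So $\mathbf Lf^*$ exists on $\mathrm D^-$.

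**Proposition 5.4.1** (cf. [A-M], §13.1). *For $N\in\mathrm D^-(\mathrm{Sp}(X))$, pullback of horizontal sections induces a morphism, natural in $N$,*
$$f^{-1}\mathbf R\nabla(N)\longrightarrow\mathbf R\nabla(\mathbf Lf^*N).$$

*Proof.* Sections 5.1 and 5.2 apply unchanged when every scheme is equipped with a morphism to $X$ and all morphisms and germs are taken over $X$. Represent $N$ by a bounded above complex $N^\bullet$ of flat modules. Then $\widetilde N^\bullet$ is a complex of systems over $X$. Put $J=\mathrm{Tot}^\oplus I^\bullet(\widetilde N^\bullet)$.

The map $\widetilde N^\bullet\to J$ is a quasi-isomorphism. Indeed, this holds for each bounded subcomplex $\widetilde N^{\ge-r}$, and we take the union over $r$.

By 4.3.2, the functors $R^i\nabla$ commute with direct sums, and $\nabla$ has finite cohomological dimension on each connected component. The terms of $J$ are thus $\nabla$-acyclic by 5.2.1(c), and $(J|X)^\nabla$ and $(J|Y)^\nabla$ compute $\mathbf R\nabla(N)$ and $\mathbf R\nabla(\mathbf Lf^*N)$.

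Lemma 5.1.2 gives a morphism of complexes $f^{-1}(J|X)^\nabla\to(J|Y)^\nabla$. It is natural in $N^\bullet$, so it descends to the derived category. ∎

### 5.5. The factorization of the Zeta function

Let $k=\mathbf F_q$, and let $\mathbf F$ be the map induced by the $q$-power Frobenius. As in [A-M], we start from the classical results for a smooth *affine* variety $X$ of pure dimension $n$. Its Monsky–Washnitzer cohomology is finite-dimensional [Me₁], [B₁]. Moreover $\mathbf F$ is bijective on it, and ([M-W], [Mo]; see also [P])
$$\#X(\mathbf F_{q^m})=\sum_i(-1)^i\operatorname{Tr}\bigl((q^n\mathbf F^{-1})^m\mid H^i(X)\bigr),\qquad m\ge1.$$

**Corollary 5.5.1.** *Let $X$ be smooth, separated, of finite type and of pure dimension $n$ over $\mathbf F_q$. The spaces $H^i_{DR}(X/K)$ are finite-dimensional and vanish for $i>2n$. The map $\mathbf F$ is bijective on them, and*
$$Z(X,t)=\prod_{i=0}^{2n}\det\bigl(1-tq^n\mathbf F^{-1}\mid H^i_{DR}(X/K)\bigr)^{(-1)^{i+1}}.$$

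*Proof.* By $(**)$, the cohomology sheaves of $C^\bullet_X$ lie in degrees $[0,n]$. Since $X$ is noetherian of dimension $n$, this gives the vanishing.

If $X=U\cup U'$ with $U$ and $U'$ open, flasqueness gives an exact sequence
$$0\to C^\bullet(X)\to C^\bullet(U)\oplus C^\bullet(U')\to C^\bullet(U\cap U')\to0.$$
It commutes with $\mathbf F$ by functoriality. Finiteness, bijectivity and the trace formula therefore pass from $U$, $U'$ and $U\cap U'$ to $X$.

These three properties hold for affine varieties by 5.3.1. Since $X$ is separated, induction on the size of an affine cover proves them for $X$. Substitute the trace formula into $Z(X,t)=\exp\sum_m\#X(\mathbf F_{q^m})t^m/m$ to conclude. ∎

## 6. The Poincaré lemma

**Theorem 6.1.** *For every smooth $k$-scheme $X$, the projection $\rho:\mathbf A^n_k\times X\to X$ induces a quasi-isomorphism $C^\bullet(X)\to C^\bullet(\mathbf A^n_k\times X)$.*

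*Proof.* By induction, we may take $n=1$. The map $C^\bullet_X\to\rho_*C^\bullet_{\mathbf A^1\times X}$ is a morphism of bounded below complexes of flasque sheaves. It suffices to show that it is a quasi-isomorphism on a basis of open sets. So assume that $X$ lifts to a chart with algebra $A$.

By 5.3.1, we must compare the de Rham complexes over $K$ of $A$ and $A[t]^\dagger$. The latter is the total complex of $\partial_t$ acting on $\Omega^\bullet_A\otimes_AH$, where $H=A[t]^\dagger\otimes K$.

We have $\partial_t(th)=\mu(h)$, where $\mu$ is the bijection in the proof of 4.3.1. Thus $\partial_t$ is surjective on $H$, and its kernel is $A\otimes K$. Since each $\Omega^i_A$ is free, the assertion follows. ∎

This completes the proof of the theorem stated in 1.1.
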